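\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\cost}{\operatorname{cost}}

\title{The generalized Meyniel conjecture fails for fast robbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mehrabian conjectured that $O(n^{s/(s+1)})$ cops can capture a robber of speed
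$s$ on every connected graph of order $n$. We disprove this for every $s\ge2$:
there are $\varepsilon_s>0$ and connected graphs of bounded degree with
$c_{1,s}(\Gamma)\ge n^{s/(s+1)+\varepsilon_s}$. In contrast, we show that every
connected undirected abelian Cayley graph satisfies
$c_{1,s}(\Gamma)\le n^{s/(s+1)+o(1)}$, where the exponent is optimal. The lower
bound comes from a multiscale construction, and the upper bound from a weighted
form of Pl\"unnecke's inequality.
\end{abstract}

\maketitle

\section{Introduction}

In Cops and Robbers, several cops and one robber take turns moving along the
edges of a finite connected graph, and the cops try to land on the robber. The
game goes back to Quilliot \cite{Quilliot} and to Nowakowski and Winkler
\cite{NW}. Following Aigner and Fromme \cite{AF}, the smallest number of cops
with a winning strategy on $\Gamma$ is called the \emph{cop number} $c(\Gamma)$.

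The central extremal problem is Meyniel's conjecture \cite{Frankl} that
$c(\Gamma)=O(\sqrt n)$ for connected graphs of order $n$. Bradshaw
\cite{Bradshaw} proved it for abelian Cayley graphs. For general graphs, Erde
\cite{Erde} recently obtained the bound $O(n^{3/4}\log n)$, and he reports that
Geneson found essentially the same bound independently.

This article concerns the \emph{fast-robber} game of Fomin, Golovach,
Kratochv\'il, Nisse, and Suchan \cite{FGKNS}. The cops keep speed $1$, while the
robber may follow any cop-free path with at most $s$ edges in each turn. The
number of cops needed is denoted by $c_{1,s}(\Gamma)$. For fixed $s$, Frieze,
Krivelevich, and Loh \cite{FKL} proved a general upper bound of the form
$n^{1-o(1)}$, and for $s>2$ they constructed graphs that need $n^{1-1/(s-2)}$
cops. Mehrabian \cite{Mehrabian} improved the lower bound and proposed the
following generalization of Meyniel's conjecture: for each fixed $s$, all
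connected graphs of order $n$ satisfy
\begin{equation}\label{eq:conj}
  c_{1,s}(\Gamma)=O\bigl(n^{\frac{s}{s+1}}\bigr).
\end{equation}
Alon and Mehrabian \cite{AM} then found, for every $s$, abelian Cayley graphs
that need $\Omega(n^{s/(s+1)})$ cops. To our knowledge this has remained the
best lower bound for any class of graphs, and \eqref{eq:conj} has been open for
every $s$.

Later work has treated special classes. Balister, Bollob\'as, Narayanan, and
Shaw \cite{BBNS} and Gillott \cite{Gillott} studied the square grid. Biswas
\cite{Biswas}, whose paper is our starting point, showed that the
Alon--Mehrabian graphs satisfy \eqref{eq:conj}. For general abelian Cayley
graphs he proved bounds that hold at every speed, namely
$O(n(\log\log n)^2/\log n)$, and $O_D(n^{1-1/\lfloor D/2\rfloor})$ for degree at
most $D$. These leave open the exponent of that class at a fixed speed.

We have two aims:
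\begin{enumerate}
\item to disprove \eqref{eq:conj}, by a power of $n$, for every $s\ge2$; and
\item to show that $\frac{s}{s+1}$ is nevertheless the correct exponent for
abelian Cayley graphs.
\end{enumerate}

\subsection{Main results}
The principal result is the following.

\begin{theorem}[Counterexamples]\label{thm:lower}
For every integer $s\ge2$ there are $\varepsilon_s>0$ and $\Delta_s$ such that,
for all sufficiently large $n$, some connected graph $\Gamma$ of order $n$ and
maximum degree at most $\Delta_s$ satisfies
$$
  c_{1,s}(\Gamma)\ge n^{\frac{s}{s+1}+\varepsilon_s}.
$$
\end{theorem}

No such graphs exist in the class that contains the Alon--Mehrabian examples.

\begin{theorem}[Abelian Cayley graphs]\label{thm:upper}
Fix an integer $s\ge1$ and $\eta>0$. Every connected undirected abelian Cayley
graph $\Gamma$ of order $n$, of any degree, satisfies
$$
  c_{1,s}(\Gamma)=O_{s,\eta}\bigl(n^{\frac{s}{s+1}+\eta}\bigr).
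$$
\end{theorem}

The graphs in Theorem~\ref{thm:lower} are explicit, and the proof is
self-contained. Several of its ingredients have precedents. Coordinates that
can be changed only at prescribed heights occur in butterfly networks and, on
many scales at once, in Laakso's spaces \cite{Laakso}. Multiscale robber
strategies appear in \cite{BBNS,Gillott}, and the robber in
\cite[Theorem 3.3]{Gillott}, like ours, always runs in one direction. We weight
the cops in the manner of Erd\H{o}s and Selfridge \cite{ES}; see \cite{BHMS} for
a weighting argument in the ordinary game. The new ingredient is a device that
lets the robber borrow protection from the next part of its route, with the size
of the debt recorded in its history rather than in its current vertex.

In the proof of Theorem~\ref{thm:upper} the cops converge on the robber at a
prescribed time, as they do on $\ZZ^d$ in \cite[Theorem 2.1]{Gillott}. We pass
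from one random cop to a winning team by counting robber trajectories, as in
\cite{Erde}. The required expansion estimate is derived from Petridis's
refinement \cite{Petridis} of Pl\"unnecke's inequality.

Section~\ref{sec:prelim} fixes the conventions and states the sumset inequality
we need. Section~\ref{sec:construction} constructs the graphs, and
Section~\ref{sec:strategy} gives the robber's strategy and proves
Theorem~\ref{thm:lower}. Section~\ref{sec:abelian} proves
Theorem~\ref{thm:upper}. Section~\ref{sec:conclusion} closes with consequences
and questions.

\section{Preliminaries}\label{sec:prelim}

All graphs on which the game is played are finite and undirected. The cops are
placed first, then the robber, and afterwards the two sides alternate, beginning
with the cops. Each cop moves along at most one edge. The robber moves along a
path with at most $s$ edges that contains no cop. The cops win if one of them
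reaches the robber's vertex. Subscripts in asymptotic notation list the
parameters on which constants may depend. Throughout,
$$
  p:=s+1,\qquad \theta:=\frac{s}{s+1}.
$$

The rest of this section is used only in Section~\ref{sec:abelian}. Let $G$ be a
finite abelian group with a generating set $S=-S$, and let $S_h$ be the ball of
radius $h$ about $0$ in $\Cay(G,S)$. For $X,U\subseteq G$, put
$$
  \sigma_h(X\mid U):=\bigl|(X+S_h)\setminus(U+S_h)\bigr|.
$$
These quantities obey the chain rule
\begin{equation}\label{eq:chain}
  \sigma_h(X\cup Y\mid U)=\sigma_h(X\mid U)+\sigma_h(Y\mid U\cup X).
\end{equation}

\begin{proposition}[Petridis]\label{prop:petridis}
Let $1\le\ell\le h$ be integers and let $X\ne\varnothing$. Suppose that
$\sigma_\ell(Y\mid U)\ge K|Y|$ for all $Y\subseteq X$, with equality for $Y=X$.
Then $\sigma_h(X\mid U)\le K^{h/\ell}|X|$.
\end{proposition}

\begin{proof}
This is \cite[Theorem 2.3]{Petridis} for Ruzsa's restricted addition graph with
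layers $V_0=X$ and $V_i=(X+S_i)\setminus(U+S_i)$. That graph is commutative
\cite[Section 2]{Petridis}, and the image of $Y$ in $V_i$ has size
$\sigma_i(Y\mid U)$.
\end{proof}

\section{The construction}\label{sec:construction}

In this section and the next, $s\ge2$ is fixed.

\subsection{Overview of the method}
Arrange the vertices in layers around a long cycle. Each vertex carries $R$
bits, and each bit can be changed only at certain heights. The robber runs
around the cycle at full speed. Suppose that it sets a bit at height $\alpha$,
and that the next height at which this bit can be changed is $\beta$. A cop who
copies the new value at $\alpha$ is left behind. A cop who copies it at $\beta$
and walks back meets the robber only after the robber has covered a proportion
$\theta$ of the interval. Until then the bit is \emph{secure}: a cop can meet the
robber only if it guessed the value in advance. On average $\theta R$ bits are
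secure, so the robber can pass about $2^{\theta R}$ cops at any one place.

If the cops were spread evenly around a cycle of length $\Lambda$, the robber
could therefore evade about $\Lambda2^{\theta R}$ of them, which is much more
than $(\Lambda2^R)^\theta$. The difficulty is that the cops may gather in one
place. We let the robber secure extra bits at such a place by incurring a debt,
which it repays where cops are scarce. If each vertex had to record the debt,
the order would grow by a factor of about $\Lambda$ and the gain would be lost.
Instead, a vertex records just one of the $p$ digits of the debt, at a cost of
about $\Lambda^{1/p}$. Since $\theta(1+1/p)<1$, a gain remains. Repeating the
construction on many scales turns it into a power of $n$.

\subsection{A switching schedule}\label{sec:schedule}
Fix an integer $B\ge2$, and put
$$
  N:=2sp^3,\qquad w:=\frac1{2p^2}.
$$
For $i\in\ZZ$, \emph{cell} $i$ is the interval $(i,i+1]$. It is divided into $p$
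\emph{zones} $(i+\frac gp,i+\frac{g+1}p]$, where $0\le g<p$. A \emph{labelling}
gives each zone a label $\ell_{i,g}\in\{0,\dots,B-1\}$. Equivalently, it gives
each cell a \emph{debt}
$$
  d_i:=\sum_{g=0}^{p-1}\ell_{i,g}B^g\in\{0,\dots,B^p-1\}.
$$

The \emph{bits} are indexed by the tuples $\xi=(g,r,\iota,e,\tau)$, where
$g,r,\iota$ are integers and
$$
  0\le g<p,\qquad 1\le r<B,\qquad 1\le\iota\le B^g,\qquad
  e\in w\ZZ\cap(1,3],\qquad \tau\in\tfrac1N\ZZ\cap[0,5).
$$
Their number is $R:=20Np^2(B^p-1)$. For such a bit, put
$$
  a:=\frac gp,\qquad z:=a+\frac1{2p},\qquad b:=e+\frac{e-z}{s},
$$
so that $0\le a<z<1<b<5$. The \emph{switch points} of $\xi$ are the elements of
$\{a,z,b\}+\tau+5\ZZ$. The translates of $a$ and $b$ are always \emph{open}. A
translate of $z$ is open precisely when
\begin{equation}\label{eq:open}
  (e\le2\text{ and }\ell\ge r)\qquad\text{or}\qquad(e>2\text{ and }\ell<r),
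\end{equation}
where $\ell$ is defined as follows. If $\tau\notin\ZZ$, then $\ell:=0$. If
$\tau\in\ZZ$, then the translate is the midpoint of a zone and $\ell$ is the
label of that zone; in this case we call the switch point \emph{conditional}.
Note that the switch point immediately before a conditional one is the left
endpoint of the same zone, and is always open.

Given a labelling and $x\in\RR$, let $\alpha<x\le\beta$ be consecutive open
switch points of $\xi$. The bit $\xi$ is \emph{secure at} $x$ if
$$
  x\le\alpha+\theta(\beta-\alpha).
$$
Let $\cS(x)$ be the set of pairs $(\xi,\alpha)$ arising in this way from the bits
secure at $x$.

\begin{proposition}[Borrowing]\label{prop:borrow}
For every labelling, $\cS$ is constant on each interval
$(\frac kN,\frac{k+1}N]$ with $k\in\ZZ$. If $x$ lies in cell $i$, then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cS(x)$ depends only on the debts $d_{i'}$ with $i'\le i$, and each of its
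pairs has $\alpha>i-5$;
\item $|\cS(x)|=\theta R+d_{i-1}-d_{i-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The numbers $a,z,b$ are multiples of $1/(2sp^2)$. Hence $\alpha$ and
$\alpha+\theta(\beta-\alpha)$ are multiples of $1/N$, which gives the first
assertion. Consecutive open switch points are less than $5$ apart. A conditional
switch point at or beyond $x$ can affect $\cS(x)$ only if the switch point before
it is less than $x$, and then it lies in the same zone as $x$. This proves (a).

For (b), suppose first that all labels are zero. The set on which a bit is secure
is $5$-periodic, and in each period it consists of $5N\theta$ intervals
$(\frac kN,\frac{k+1}N]$. As $\tau$ varies, this set runs through its $5N$
translates by $\frac1N\ZZ/5\ZZ$. Thus $|\cS(x)|=\theta R$ for all $x$.

Next consider the effect of opening $z$. Since $z-a=pw$ and $sb=pe-z$, the secure
part of $(a,b]$ is
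$$
  (a,e-w]\ \text{ if $z$ is closed},\qquad
  (a,z-w]\cup(z,e]\ \text{ if $z$ is open}.
$$
Nothing changes outside $(a,b]$. As $z<1\le e-w$, opening $z$ adds
$\one_{(e-w,e]}-\one_{(z-w,z]}$ to the indicator of the secure set, whatever the
state of the other switch points.

Now change the label of zone $g$ of cell $i$ from $0$ to $\ell$. By
\eqref{eq:open}, this opens $\ell B^g$ switch points for each $e\le2$ and closes
$\ell B^g$ for each $e>2$. There are equally many values of $e$ of the two kinds,
so the terms supported on $i+(z-w,z]$ cancel. The intervals $(e-w,e]$ tile
$(1,2]$ for the first kind and $(2,3]$ for the second. The total change in
$|\cS|$ is therefore
$$
  \ell B^g\bigl(\one_{(i+1,i+2]}-\one_{(i+2,i+3]}\bigr).
$$
Summing over all zones gives (b).
\end{proof}

\subsection{The graphs}
Fix an even integer $\Lambda\ge2$ and an integer $m\ge1$. For $1\le j\le m$, put
$$
  \mu_j:=\Lambda^{j-1},\qquad \phi_j(x):=\mu_j(2Nx+1),\qquad L:=10N\mu_m.
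$$
\emph{Level} $j$ is a copy of the schedule, with its own bits and labelling,
transported by $\phi_j$. Thus its cell $i$ is $(\phi_j(i),\phi_j(i+1)]$, of
length $2N\mu_j$. We write $\cS_j(x)$ for its set of pairs $(\xi,\alpha)$, with
$x$ and $\alpha$ both in the new coordinate. All switch points and zone endpoints
of level $j$ are odd multiples of $\mu_j$, and their pattern has period
$10N\mu_j$, which divides $L$.

A vertex of $\Gamma_m$ consists of a \emph{height} in $\frac1s\ZZ/L\ZZ$ and, for
each level, one label in $\{0,\dots,B-1\}$ and a value in $\{0,1\}$ for each of
the $R$ bits. Every edge joins a vertex of some height $x$ to a vertex of height
$x+\frac1s$. Two such vertices are adjacent if and only if they agree in all
labels and bits, apart from the following permitted changes:
\begin{itemize}
\item the label of level $j$ may change if $x$ is an endpoint of a zone of level
$j$;
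\item a bit may change if $x$ is one of its open switch points.
\end{itemize}
At a conditional switch point of level $j$, the two vertices have the same label
of level $j$, and this label is used as $\ell$ in \eqref{eq:open}. In particular,
$\Gamma_m$ does not depend on a labelling.

The graph $\Gamma_m$ is connected, since all labels and bits can be reset freely
during one circuit of the heights. An integer is an odd multiple of at most one
$\mu_j$, and at most one of $x-\frac1s$ and $x$ is an integer. Consequently,
\begin{equation}\label{eq:size}
  |V(\Gamma_m)|=10sN\Lambda^{m-1}(B2^R)^m,\qquad
  \Delta(\Gamma_m)\le B2^R+1.
\end{equation}

\begin{proposition}[Secure bits]\label{prop:secure}
Fix a labelling of level $j$. Let $v$ be a vertex of height $x\in\frac1s\ZZ$ whose
label of level $j$ is that of the zone containing $x$. If
$(\xi,\alpha)\in\cS_j(x)$, then $\xi$ has the same value at all vertices within
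distance $x-\alpha$ of $v$.
\end{proposition}

\begin{proof}
Take a walk from $v$ with at most $x-\alpha$ edges, and lift its heights to $\RR$,
starting at $x$. Their total variation is at most
$$
  \rho:=\frac{x-\alpha}{s}\le\frac{x-\alpha}{2}.
$$
Let $\beta$ be the open switch point of $\xi$ that follows $\alpha$. Security
means that $x+\rho\le\beta$, so the heights stay in $(\alpha,\beta]$.

Suppose that $\xi$ changes along an edge of the walk, between heights $z$ and
$z+\frac1s$. Then $\alpha<z<\beta$, so the switch point $z$ is closed for the
given labelling but open for the label on that edge. Hence $z$ is conditional,
and it is the midpoint of the zone $(\alpha,2z-\alpha]$. Since the walk reaches
height $z$, we have $x-z\le(x-\alpha)/2$. It follows that $x$ lies in this zone
and that $\rho\le z-\alpha$.

The walk starts with the label of the zone and reaches height $z$ with a
different one. It must therefore leave the zone. As it stays above $\alpha$, it
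visits a height greater than $2z-\alpha$. Its total variation then exceeds
$z-\alpha\ge\rho$, a contradiction.
\end{proof}

\section{The robber's strategy}\label{sec:strategy}

Let $u$ be a positive integer, to be chosen in terms of $s$ alone. Set
\begin{gather*}
  A:=14N,\qquad C:=A+2,\qquad M:=2^u,\qquad H:=12AM,\\
  \Lambda:=2NH(u+1),\qquad B:=\bigl\lceil(Hu+1)^{1/p}\bigr\rceil,\qquad
  \kappa:=M\,2^{\theta R-1}C^{-A}.
\end{gather*}
We shall prove the following estimate.

\begin{proposition}\label{prop:evade}
For every $m\ge1$, we have $c_{1,s}(\Gamma_m)>\kappa^m/M$.
\end{proposition}

Suppose from now on that there are at most $\kappa^m/M$ cops. The robber builds a
labelling of each level as the game proceeds. It follows a walk $(v_x)$, indexed
by $x\in\frac1s\ZZ$ with $x\ge-2L$, in which $v_x$ has height $x$ and carries the
labels of the zones containing $x$. At the integer time $t$ it stands at $v_t$,
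each cop $c$ stands at a vertex $y_c(t)$, and the robber runs along $s$ edges to
$v_{t+1}$. The cops then move. For $t\le0$, let $y_c(t)$ be the initial position
of $c$. The robber's moves at these times are only imagined, and it enters the
real game at $v_1$.

Labels and bits can change only on the first edge of a move. Given the
labellings, the move at time $t$ therefore amounts to choosing a value for every
bit $\xi$ with an open switch point at $t$. We say that $c$ \emph{fails} the pair
$(\xi,t)$ if the chosen value differs from the value of $\xi$ at $y_c(t)$.

\subsection{Slots}
The \emph{slots} of level $j$ are the intervals $(k\mu_j,(k+1)\mu_j]$ with
integer $k\ge0$. Each lies in one cell of level $j$, and $\cS_j$ has a constant
value $\cS_j(I)$ on each slot $I$. If $j<m$, then $I$ lies in a unique slot of
level $j+1$, its \emph{parent}.

The cells of level $j$ that contain slots are those with index $i\ge-1$. Such a
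cell, and every slot $I$ in it, is \emph{activated} at time
$t(I):=\phi_j(i-6)$. Thus
\begin{equation}\label{eq:lead}
  12N\mu_j\le\inf I-t(I)\le(A-1)\mu_j.
\end{equation}
In particular, $t(I)>-2L$, and a parent is activated strictly before its
children. Call $I$ \emph{pending} at time $t$ if $t(I)\le t\le\inf I$. By
\eqref{eq:lead}, at most $A$ slots of each level are pending at any time.

A cop is \emph{near} a slot $I$ of level $j<m$ if its height at time $t(I)$ lies
in $[t(I),t(I)+2A\mu_j]$ modulo $L$. Because the robber is faster, no cop can stay
near for long.

\begin{proposition}\label{prop:near}
Each cop is near at most $5A$ children of any given slot.
\end{proposition}

\begin{proof}
Lift the cop's heights to $\RR$, and let $\delta(t)$ be its height at time $t$
minus $t$. In each round $\delta$ decreases by at least $\frac12$ and at most
$\frac32$. Suppose that the cop is near two children $I,I'$ of the given slot,
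and let $j$ be their level. Since $A\le\Lambda$, \eqref{eq:lead} gives
$|t(I)-t(I')|\le2\mu_m$. So $\delta(t(I))-\delta(t(I'))$ has absolute value at
most $3\mu_m$. By nearness, it is also within $2A\mu_j\le2\mu_m$ of a multiple of
$L$. As $L>5\mu_m$, this multiple is zero. Hence $|t(I)-t(I')|\le4A\mu_j$, and
\eqref{eq:lead} gives $|\inf I-\inf I'|<5A\mu_j$.
\end{proof}

\subsection{Weights and debts}
For a slot $I$ of level $m$, let $\cN(I)$ be the set of all cops and let
$\cP(I):=\cS_m(I)$. For a slot $I$ of level $j<m$ with parent $J$, let
$$
  \cN(I):=\{c\in\cN(J):c\text{ is near }I\},\qquad
  \cP(I):=\cP(J)\cup\cS_j(I).
$$
For any slot $I$ of level $j$, each pair $(\xi,\alpha)\in\cP(I)$ has
$\alpha\in\mu_j\ZZ$ and $\alpha\le\inf I$.

Let $t\ge t(I)$. The \emph{weight} $\omega_t(c,I)$ is zero if $c\notin\cN(I)$ or
if $c$ has failed a pair $(\xi,\alpha)\in\cP(I)$ with $\alpha<t$. Otherwise,
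$$
  \omega_t(c,I):=2^{-|\{(\xi,\alpha)\in\cP(I)\,:\,\alpha\ge t\}|}.
$$
Put $Z_t(I):=\sum_c\omega_t(c,I)$. The robber will keep this total below
$$
  K_t(I):=k_jC^{-r_t(I)},\qquad\text{where}\quad
  k_j:=\frac{\kappa^{j-1}}2,\quad
  r_t(I):=\sum_{j'=j}^m\bigl|\mu_{j'}\ZZ\cap[t,\inf I]\bigr|.
$$
For $t>\inf I$, the weights are constant and belong to $\{0,1\}$, and
$K_t(I)=k_j$.

The debts are chosen as follows. At level $m$ they are all zero. If $I$ is a slot
of level $j<m$ with parent $J$, its \emph{load} is
$$
  Y(I):=\sum_{c\text{ near }I}\omega_{t(I)}(c,J).
$$
Call $I$ \emph{heavy} if $Y(I)>K_{t(I)}(J)/M$, and call a cell of level $j$ heavy
if it contains a heavy slot of that level. At level $j$, set $d_i:=0$ for
$i\le-3$. When cell $i\ge-1$ is activated, set
\begin{equation}\label{eq:debt}
  d_{i-1}:=\max\{0,\,d_{i-2}+\chi_i\},\qquad
  \chi_i:=\begin{cases}u&\text{if cell $i$ is heavy},\\
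  -1&\text{otherwise}.\end{cases}
\end{equation}
This is the recursion for a single-server queue \cite{Lindley}.

These definitions use only information available to the robber. Indeed, let $I$
be a slot in cell $i$ of level $j$. By Proposition~\ref{prop:borrow}(b), the size
of $\cS_j(I)$ is known once $d_{i-1}$ is fixed, at time $t(I)$. By
Proposition~\ref{prop:borrow}(a), the set itself is known once $d_i$ is fixed, at
time $\phi_j(i-5)$, and all its pairs have $\alpha>\phi_j(i-5)$. The labels of
each cell are also fixed before the robber enters it.

\begin{proposition}\label{prop:invariant}
The robber can choose its bits so that all debts given by \eqref{eq:debt} are at
most $B^p-1$ and
\begin{equation}\label{eq:invariant}
  Z_t(I)\le K_t(I)\qquad\text{for every slot $I$ and every $t\ge t(I)$}.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $t\ge-2L$. Assume that the debts fixed before time $t$ are in
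range, and that \eqref{eq:invariant} holds up to and including time $t$ for all
slots activated before $t$.

\smallskip
\emph{A debt fixed at time $t$ is in range.}
Let $J$ be a slot of level $j+1$, and consider its children activated by time
$t$. Those with $t(I)\le\inf J$ are pending at time $\inf J$, so there are at most
$A$ of them. The loads of the others are all computed from the same final weights
for $J$, whose sum is at most $k_{j+1}$. By Proposition~\ref{prop:near}, these
loads sum to at most $5Ak_{j+1}$, so at most $5AM$ of them exceed $k_{j+1}/M$.
Thus $J$ has at most $6AM$ heavy children so far.

A block of $H(u+1)$ consecutive cells of level $j$ has length $\mu_{j+1}$, and so
meets at most two slots of level $j+1$. Hence any block of at most $H(u+1)$
consecutive activated cells contains at most $12AM=H$ heavy cells. The sum of
$\chi_i$ over the block is at most $Hu$, and it is at most $0$ if the block has
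exactly $H(u+1)$ cells. By \eqref{eq:debt}, each debt is the sum of $\chi_i$ over
a possibly empty interval of activated cells. Splitting this interval into full
blocks and a remainder shows that the debt is at most $Hu\le B^p-1$.

\smallskip
\emph{A slot $I$ activated at time $t$ satisfies \eqref{eq:invariant} at time $t$.}
If $I$ has level $m$, then $r_t(I)\le A$ by \eqref{eq:lead}, and
$$
  Z_t(I)\le2^{-\theta R}\kappa^m/M=k_mC^{-A}\le K_t(I).
$$
Suppose that $I$ has level $j<m$ and parent $J$. No pair in $\cS_j(I)$ has yet
occurred, so $Z_t(I)=2^{-|\cS_j(I)|}Y(I)$. We apply
Proposition~\ref{prop:borrow}(b) and \eqref{eq:debt}. If $I$ is heavy, then
$|\cS_j(I)|=\theta R+u$ and $Y(I)\le Z_t(J)\le K_t(J)$. If not, then
$|\cS_j(I)|\ge\theta R-1$ and $Y(I)\le K_t(J)/M$. In both cases,
$$
  Z_t(I)\le\frac{2^{1-\theta R}}{M}K_t(J)=k_jC^{-A-r_t(J)}.
$$
There is no multiple of $\mu_{j+1}$ in $(\inf J,\inf I]$. Together with
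\eqref{eq:lead}, this gives $r_t(I)\le r_t(J)+A$, and hence $Z_t(I)\le K_t(I)$.

\smallskip
\emph{Some move at time $t$ preserves \eqref{eq:invariant}.}
Let $h\le m$ be the largest index such that $\mu_h$ divides $t$. If an activated
slot is not pending or has level greater than $h$, then neither side of
\eqref{eq:invariant} changes. If $I$ is pending and has level $j\le h$, then
$$
  K_{t+1}(I)=C^{h-j+1}K_t(I).
$$
Choose the values of all bits with an open switch point at $t$ uniformly and
independently. If $\cP(I)$ has $k$ pairs with $\alpha=t$, then each weight for $I$
is multiplied by $2^k$ with probability $2^{-k}$ and becomes zero otherwise.
Thus $Z_{t+1}(I)$, which does not depend on the cops' reply, has expectation
$Z_t(I)$. By Markov's inequality, the probability that
$Z_{t+1}(I)>K_{t+1}(I)$ for some activated slot is at most
$$
  \sum_{j=1}^hA\,C^{-(h-j+1)}<\frac{A}{C-1}<1.
$$
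The robber takes a choice for which this does not happen.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:evade}]
Let the robber play as in Proposition~\ref{prop:invariant}. Consider a slot
$I=(t,t+1]$ of level $1$. The weights $\omega_{t+1}(c,I)$ belong to $\{0,1\}$ and
sum to at most $k_1=\frac12$, so they all vanish.

Suppose that $y_c(t')=v_x$ for some cop $c$, some $x\in I$, and some integer $t'$
with $t\le t'\le x$. Let $J\supseteq I$ be a slot of level $j<m$. At time $t(J)$,
the height of $c$ was within $(x-t(J))/2$ of $x$. Since
$0\le x-t(J)\le A\mu_j$, the cop is near $J$. Hence $c\in\cN(I)$.

Now let $(\xi,\alpha)\in\cP(I)$. The value of $\xi$ at $v_x$ is the one the robber
chose at time $\alpha\le t$. The vertex $y_c(\alpha)$ is within distance
$t'-\alpha\le x-\alpha$ of $v_x$, so by Proposition~\ref{prop:secure} the cop did
not fail $(\xi,\alpha)$. Therefore $\omega_{t+1}(c,I)=1$, a contradiction.

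Taking $t'=t$ shows that no vertex entered by the robber at time $t$ is occupied.
Taking $t'=x=t+1$ shows that the cops' reply does not capture it. This holds for
every $t\ge0$, so the robber's play from $v_1$ is legal and continues forever.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\nu:=\Lambda B2^R$. Since $\Lambda\ge10sN$, \eqref{eq:size} gives
$|V(\Gamma_m)|\le\nu^m$. The constants $N,A,C$ depend only on $s$, and
$\Lambda B=O_s\bigl((Mu)^{1+1/p}\bigr)$. As $\theta(1+1/p)=1-1/p^2$, we obtain
$$
  \frac{\kappa}{\nu^\theta}=\frac{M}{2C^A(\Lambda B)^\theta}
  =\Omega_s\!\left(\frac{2^{u/p^2}}{u}\right).
$$
Fix $u=u(s)$ so that this ratio is at least $2$, and define $\varepsilon_s>0$ by
$\kappa=\nu^{\theta+2\varepsilon_s}$.

Given a large $n$, let $m:=\lfloor\log_\nu n\rfloor$. Attach a path to one vertex
$o$ of $\Gamma_m$ to obtain a connected graph $\Gamma$ of order $n$. Its maximum
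degree is at most $\Delta_s:=B2^R+2$. The robber stays in $\Gamma_m$ and treats
every cop on the path as standing at $o$. Proposition~\ref{prop:evade} then gives
$$
  c_{1,s}(\Gamma)>\frac{\kappa^m}{M}
  \ge\frac{n^{\theta+2\varepsilon_s}}{\kappa M}
  \ge n^{\theta+\varepsilon_s}
$$
for all sufficiently large $n$.
\end{proof}

\section{Abelian Cayley graphs}\label{sec:abelian}

Let $\Gamma=\Cay(G,S)$ be as in Section~\ref{sec:prelim}, with $|G|=n$, and let
$s\ge1$. The notation of Sections~\ref{sec:construction} and~\ref{sec:strategy}
is no longer in force.

\subsection{A weighted Pl\"unnecke inequality}
We use a greedy partition, as in \cite[Lemma 2.4]{Petridis}. Given
$A,U\subseteq G$ and $\ell\ge1$, choose $X_1,X_2,\dots$ successively until $A$ is
exhausted. With $U_i:=U\cup X_1\cup\dots\cup X_{i-1}$, the part $X_i$ is a
nonempty subset of $A\setminus(X_1\cup\dots\cup X_{i-1})$ that minimizes
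$K_i:=\sigma_\ell(X_i\mid U_i)/|X_i|$. Thus
\begin{equation}\label{eq:expand}
  \sigma_\ell(Y\mid U_i)\ge K_i|Y|\qquad
  (Y\subseteq X_i\cup X_{i+1}\cup\cdots).
\end{equation}
Taking $Y=X_i\cup X_{i+1}$ and using \eqref{eq:chain} gives $K_i\le K_{i+1}$. By
\eqref{eq:chain} and Proposition~\ref{prop:petridis},
\begin{equation}\label{eq:growth}
  \sigma_h(X_1\cup\dots\cup X_i\mid U)\le\sum_{j\le i}K_j^{h/\ell}|X_j|
  \qquad(h\ge\ell),
\end{equation}
with equality when $h=\ell$.

For $f:G\to\RR_{\ge0}$, define $D_hf(x):=\max_{y\in x+S_h}f(y)$. We call $f'$ an
\emph{$\ell$-spread} of $f$ if there is $\pi:G^2\to\RR_{\ge0}$, supported on pairs
at distance at most $\ell$, such that $\sum_y\pi(x,y)=f(x)$ and
$\sum_x\pi(x,y)=f'(y)$. Norms are taken with respect to counting measure.

\begin{proposition}\label{prop:weighted}
Let $h>\ell\ge1$ be integers and put $q:=h/\ell$. Every $f:G\to\RR_{\ge0}$ has an
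$\ell$-spread $f'$ with $\|D_{h-\ell}f'\|_q\le\|f\|_q$.
\end{proposition}

\begin{proof}
Choose $\pi$ to minimize $\|f'\|_2$. Then each $a$ in the support of $f$ sends mass
only to points of $a+S_\ell$ at which $f'$ equals
$\lambda(a):=\min_{a+S_\ell}f'$, and $\lambda(a)>0$. Fix a value $\lambda$ of this
function, and let
$$
  A:=\{a:\lambda(a)=\lambda\},\qquad U:=\{a:\lambda(a)>\lambda\}.
$$
Then $\{f'>\lambda\}=U+S_\ell$ and $\{f'\ge\lambda\}=(A\cup U)+S_\ell$. Hence
$D_{h-\ell}f'$ takes the value $\lambda$ at exactly $\sigma_h(A\mid U)$ points.
All its positive values arise in this way, so it suffices to show that
\begin{equation}\label{eq:level}
  \lambda^q\sigma_h(A\mid U)\le\sum_{a\in A}f(a)^q.
\end{equation}

The set $\{f'=\lambda\}$ receives precisely the mass of $A$. Therefore
$\sum_{a\in X}f(a)\le\lambda\sigma_\ell(X\mid U)$ for $X\subseteq A$, with equality
for $X=A$. Take the greedy partition, and write $K(a):=K_i$ for $a\in X_i$. By the
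equality case of \eqref{eq:growth}, the sum of $f-\lambda K$ over
$X_1\cup\dots\cup X_i$ is nonpositive for every $i$, and its sum over $A$ is zero.
Since $K_i^{q-1}$ is nondecreasing, summation by parts and H\"older's inequality
give
$$
  \lambda\sum_AK^q\le\sum_AK^{q-1}f
  \le\Bigl(\sum_AK^q\Bigr)^{1-1/q}\Bigl(\sum_Af^q\Bigr)^{1/q}.
$$
Thus $\lambda^q\sum_AK^q\le\sum_Af^q$, and \eqref{eq:level} follows from
\eqref{eq:growth}.
\end{proof}

\subsection{Strategies with few observations}
A \emph{trajectory} is a sequence $(x_t)_{t\le0}$ in $G$ with
$x_t-x_{t-1}\in S_s$. Here $x_t$ represents the robber's position when a cop is
about to move from $y_t$ to $y_{t+1}$. Let $\cT$ be a finite set of nonnegative
integers. In a \emph{$\cT$-strategy}, one cop starts at some fixed negative time
from a random vertex, chosen independently of the trajectory. Its position
$y_{t+1}\in y_t+S_1$ depends only on its own randomness and on those $x_{t'}$ with
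$t'\le t$ and $-t'\in\cT$.

Let $\cost^\ell_\cT(f)$ be the infimum of the numbers $k>0$ for which some
$\cT$-strategy satisfies
$$
  k\Pr(y_\ell=x_0+z)\ge f(z)\qquad\text{for all $z\in G$ and all trajectories}.
$$
This quantity is monotone and positively homogeneous in $f$, and does not increase
when $\cT$ grows. It is subadditive in $f$, since strategies can be mixed. A
stationary cop at a uniformly random vertex shows that
$\cost^\ell_\cT(f)\le n\|f\|_\infty$.

\begin{proposition}\label{prop:recursion}
If $f'$ is an $\ell$-spread of $f$ and $\ell'\ge1$, then
$$
  \cost^{\ell}_{\{0\}\cup(\cT+\ell')}(f)\le\cost^{\ell'}_{\cT}(D_{s\ell'}f').
$$
\end{proposition}

\begin{proof}
Take a strategy for the right-hand side, with constant $k$, and run it $\ell'$
rounds early. Since $x_0-x_{-\ell'}\in S_{s\ell'}$, it achieves
$$
  k\Pr(y_0=x_0+z')\ge D_{s\ell'}f'(z'+x_0-x_{-\ell'})\ge f'(z').
$$
The cop now observes $x_0$. If $y_0=x_0+z'$ and $f'(z')>0$, it spends the next
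$\ell$ moves walking to $x_0+z$, where $z$ is chosen with probability
$\pi(z,z')/f'(z')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose an integer $b\ge1$ such that $q:=p+1/b$ satisfies $1-1/q<\theta+\eta$.
Implicit constants below depend only on $s$ and $b$.

We first treat the long time scales. Put $\ell_0:=sb^2$ and
$\ell_{r+1}:=\ell_r+b\lfloor\ell_r/(sb^2)\rfloor$. Each $q\ell_r$ is an integer, and
$$
  s\ell_{r+1}\le(q-1)\ell_r,\qquad
  \ell_{r+1}\ge\Bigl(1+\frac1{2sb}\Bigr)\ell_r.
$$
Starting from $f_0:=f$, let $f'_r$ be the $\ell_r$-spread of $f_r$ given by
Proposition~\ref{prop:weighted} with $h=q\ell_r$, and put
$f_{r+1}:=D_{s\ell_{r+1}}f_r'$. Then $\|f_{r+1}\|_q\le\|f_r\|_q$. For some positive
$r=O(\log n)$ we have $\ell_r\ge n$, so $f_r$ is constant and
$n\|f_r\|_\infty=n^{1-1/q}\|f_r\|_q$. Applying Proposition~\ref{prop:recursion}
$r$ times, we obtain a set $\cT_*$ of size $O(\log n)$, independent of $f$, such
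that
\begin{equation}\label{eq:coarse}
  \cost^{\ell_0}_{\cT_*}(f)\le n^{1-1/q}\|f\|_q.
\end{equation}

We next reduce the delay from $\ell_0$ to $1$. Put
$$
  \cT_0:=\{0\}\cup(\cT_*+\ell_0),\qquad \cT_j:=\cT_0+\{0,\dots,j\}.
$$
Let $\gamma_j$ be the least number such that
$$
  \cost^1_{\cT_j}(\one_A)\le\gamma_j\,n^{1-1/q}|A|^{1/q}
  \qquad\text{for all }A\subseteq G.
$$
Clearly $\gamma_0\le n$. Since $p<q$, there is a constant $i_0\ge1$ with
$\sum_{i\ge i_0}2^{-i+(i+1)p/q}\le\frac12$.

Take the greedy partition of a set $A$, with $U=\varnothing$ and $\ell=1$. Let
$A_i$ be the union of the parts whose ratio $K$ is less than $2^i$. By
\eqref{eq:growth}, $|A_i+S_h|\le2^{ih}|A|$ for all $h\ge1$. A function is a spread
of itself, so Proposition~\ref{prop:recursion} and \eqref{eq:coarse} give
$$
  \cost^1_{\cT_0}(\one_{A_{i_0}})\le n^{1-1/q}|A_{i_0}+S_{s\ell_0}|^{1/q}
  \le2^{i_0s\ell_0}n^{1-1/q}|A|^{1/q}.
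$$
Now let $i\ge i_0$. By \eqref{eq:expand}, every $Y\subseteq A_{i+1}\setminus A_i$
has $|Y+S_1|\ge2^i|Y|$. Hall's theorem assigns to the points
$a\in A_{i+1}\setminus A_i$ pairwise disjoint subsets of $a+S_1$ of size $2^i$.
Hence $\one_{A_{i+1}\setminus A_i}$ has a $1$-spread $f'$ with
$D_sf'\le2^{-i}\one_{A_{i+1}+S_p}$. By Proposition~\ref{prop:recursion},
$$
  \cost^1_{\cT_{j+1}}(\one_{A_{i+1}\setminus A_i})
  \le2^{-i+(i+1)p/q}\,\gamma_j\,n^{1-1/q}|A|^{1/q}.
$$
Adding these estimates gives $\gamma_{j+1}\le2^{i_0s\ell_0}+\gamma_j/2$. Thus
$\gamma_j=O(1)$ for $j=\lceil\log_2n\rceil$, and for this $j$ we have
$|\cT_j|=O(\log^2n)$.

Taking $A=\{0\}$, we find a $\cT_j$-strategy for which $y_1=x_0$ with probability
$\Omega(n^{-1+1/q})$ against every trajectory. This event depends on the
trajectory only through $(x_{-t})_{t\in\cT_j}$, which has at most $n^{|\cT_j|}$
possible values. Let $O(n^{1-1/q}\log^3n)$ cops follow the strategy independently.
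By a union bound, for a suitable implicit constant there is an outcome of their
randomness in which every trajectory is caught. Fixing that outcome gives a
winning strategy, and the theorem follows since $1-1/q<\theta+\eta$.
\end{proof}

\section{Consequences and concluding remarks}\label{sec:conclusion}

For a class $\mathcal C$ of connected graphs, define
$$
  \lambda_s(\mathcal C):=\limsup_{\Gamma\in\mathcal C,\ |V(\Gamma)|\to\infty}
  \frac{\log c_{1,s}(\Gamma)}{\log|V(\Gamma)|}.
$$
Our two theorems and the examples of Alon and Mehrabian \cite{AM} give the
following separation.

\begin{corollary}
For every $s\ge2$,
$$
  \lambda_s(\text{abelian Cayley graphs})=\frac{s}{s+1}
  <\lambda_s(\text{graphs of maximum degree at most }\Delta_s).
$$
\end{corollary}

\begin{remark}
The proof of Theorem~\ref{thm:lower} allows $u=O(s^6\log s)$, which gives
$\varepsilon_s\ge\exp(-O(s^6\log s))$. We have not tried to optimize this value.
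The hypothesis $s\ge2$ is essential in Propositions~\ref{prop:secure}
and~\ref{prop:near}, because a cop can keep pace with a robber of speed $1$. The
construction therefore says nothing about Meyniel's original conjecture, which is
the only remaining case of \eqref{eq:conj}.
\end{remark}

\begin{question}
For $s\ge2$, what is the value of $\lambda_s$ for the class of all connected
graphs?
\end{question}

\begin{question}
Does \eqref{eq:conj} hold for abelian Cayley graphs without the factor
$n^{o(1)}$? Can it fail for Cayley graphs of nonabelian groups?
\end{question}

\end{document}
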